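# Condensation of phase-amplitude solitons into walls: proof of the transition and its exact low-density law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an array of chains with a complex order parameter, amplitude solitons kept at a concentration $\nu$ are expected to aggregate into walls below a temperature $T_2$. For the XY-Ising model of Karpov and Brazovskii, this expectation has rested on estimates and simulations. We prove that in 3D $T_2$ is a phase transition for every $0<\nu<1/2$ and every anisotropy, and that in 2D there is no such condensation. As $\nu\to0$, $T_2\ln(1/\nu)$ tends to the least energy of a localized excitation containing a soliton. In two wide ranges of anisotropy we find this energy and the fluctuation prefactor exactly. For equal couplings $A$ the result is $T_2=2A/[\ln(\sqrt3/\nu)+o(1)]$. Contrary to the earlier estimate, $T_2$ is not determined by the geometric mean of the couplings. At almost every low temperature the walls form an ideal lattice gas whose density obeys the lever rule.

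## I. Introduction

A chain with a symmetry-broken ground state can store added charge or spin in kinks of its order parameter. In a crystal these solitons spoil the interchain order. They can avoid the cost by lining up into walls which cross the sample.

For a real order parameter this aggregation is understood from the work of Bohr and Brazovskii [1], developed further in [2]. The system is an Ising model whose longitudinal coupling plays the role of the chemical potential. When that coupling vanishes, the transverse planes decouple and can be solved exactly. With an interchain coupling $A_\perp$, one finds $T_2\approx8A_\perp/\ln(2/\nu)$ in 3D.

Karpov and Brazovskii [3] extended the problem to a complex order parameter, where a kink can be healed by half-integer vortices. They argued for an ordering transition at $T_1$, followed by aggregation at

$$T_2\approx \frac{2\tilde E_cA}{\ln(1/\nu)},\qquad A=A_\perp^{2/3}A_\parallel^{1/3}\quad\text{(3D)},\tag{1}$$

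with an undetermined constant $\tilde E_c$. Their evidence that $T_2$ is a true transition in 3D was an ideal-gas estimate for solitonic disks and a Monte Carlo study. The Ising solution does not carry over, because the gapless phase mode keeps the planes coupled. Related models with half-vortices [4] have recently been treated rigorously [5], but these results concern isotropic 2D systems without a soliton constraint.

In this paper we prove the existence of the transition, replace (1) by an exact asymptotic law, and find the statistics of the walls. The tools are Ginibre's inequalities [6], chessboard estimates [7], and an inequality of Messager, Miracle-Solé and Pfister [8]. Chessboard estimates were applied to other highly degenerate continuous-spin models in [9].

Section II formulates the model and gives the basic bounds. Section III states and derives the results. Sections IV and V contain the discussion and conclusions, and four technical derivations are placed in the Appendices.

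## II. Formulation of the effective model

The Hamiltonian of [3], with chains along $x$ and transverse unit vectors $\hat e$, is

$$H=-A_\parallel\sum_r\cos(\theta_r-\theta_{r+\hat x})-A_\perp\sum_{r,\hat e}s_rs_{r+\hat e}\cos(\theta_r-\theta_{r+\hat e})-J_\parallel\sum_rs_rs_{r+\hat x}.$$

Here $s_r=\pm1$ and $A_\parallel,A_\perp>0$, while $J_\parallel$ is adjusted to fix the soliton concentration. We write $\beta=1/T$, $h=\beta J_\parallel$ and $\lambda=A_\parallel/A_\perp$.

The physical order parameter is $\Delta_r=s_re^{i\theta_r}\equiv e^{i\chi_r}$. For a bond $b=(r,r')$ with coupling $A_b$, put $\tau_b=s_rs_{r'}$ if $b$ is longitudinal and $\tau_b=1$ otherwise. Define

$$u_b=\tau_b\Delta_r^*\Delta_{r'},\qquad e_b=A_b(1-\operatorname{Re}u_b)=\tfrac12A_b|1-u_b|^2 .$$

Let $E_B=\sum_{b\in B}e_b$ for a set of bonds $B$, and let $E$ be the sum over all bonds. The Gibbs weight is $\exp(-\beta E+h\sum_\parallel\tau_b)$.

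On open chains, $\Delta$ and $\tau$ are unconstrained and determine $s,\theta$ up to a gauge transformation of each chain. We take them as independent variables on a torus of even side $L$, which changes only boundary terms.

The following terms are used throughout.

- A *soliton* is a bond with $\tau_b=-1$, so that $\nu=(1-\langle\tau_b\rangle)/2$.
- The *cross-section* $x$ consists of the longitudinal bonds between the planes $x$ and $x+1$. The average of $\tau$ over it is $X_x$.
- A plaquette is *frustrated* if the oriented product of its four $u_b$ is $-1$. This happens when it has two longitudinal bonds with opposite $\tau$.
- In 3D, the frustrated plaquettes of a cross-section form a subgraph of its dual lattice with all degrees even. The connected components are *contours* $\gamma$, that is, half-vortex loops. A contour with $|\gamma|<L$ edges has a well-defined interior.
- A *plane flip* reverses $\Delta$ on one plane and $\tau$ on both adjacent cross-sections. It leaves every $u_b$ unchanged.

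Ginibre's inequalities [6] apply for $h\ge0$. They state that the real parts of monomials in $\Delta,\Delta^*,\tau$ have nonnegative means and covariances. These means therefore increase with every ferromagnetic coupling.

### A. Zero chemical potential and the critical concentration

The function $\psi(\beta,h)=\lim L^{-d}\ln Z$ is jointly convex. It is even in $h$, as is seen by flipping every second plane. Given $\Delta$, the $\tau_b$ are independent, with

$$\mathbb P(\tau_b=-1\mid\Delta)\ge\big(1+e^{2h+2\beta A_\parallel}\big)^{-1}\qquad(h\ge0).\tag{2}$$

Their conditional variances are bounded below, so $\psi$ is strictly convex in $h$.

The free energy at concentration $\nu$ is $-T\inf_h[\psi-h(1-2\nu)]$, and the unique minimizer defines $J_\parallel(T,\nu)$. Introduce

$$m_0=\partial_h\psi(\beta,0^+),\qquad \nu_c(T)=\tfrac12(1-m_0)>0 .$$

By convexity, $\langle\tau_b\rangle\to m_0$ when $L\to\infty$ and then $h\downarrow0$. Also by convexity,

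$$J_\parallel>0\ \text{ for }\ \nu<\nu_c,\qquad J_\parallel=0\ \text{ for }\ \nu_c\le\nu\le\tfrac12 .$$

In the second range the free energy does not depend on $\nu$. Condensation thus means $\nu_c<1/2$.

### B. Basic bounds in 3D

Constants below may depend on $A_\parallel$ and $A_\perp$. Appendix A shows that for $0\le t<1$, $0\le h\le1$, $\beta\ge1$ and $L^3\ge\ln\beta$,

$$\langle e^{t\beta E_B}\rangle\le c_t^{|B|}\quad\text{for every set of bonds }B,\tag{3}$$

with $c_t\ge1$ independent of $\beta,h,L$.

**Contours.** On a frustrated plaquette $\sum_b|1-u_b|\ge2$. By the Cauchy–Schwarz inequality its energy is at least $e_0=(A_\parallel^{-1}+A_\perp^{-1})^{-1}$. A bond lies in four plaquettes, so (3) gives

$$\mathbb P(n\text{ given plaquettes are frustrated})\le q^n,\qquad q=c_{1/2}^4\,e^{-\beta e_0/8}.\tag{4}$$

At most $c^n$ contours of length $n$ enclose a given bond or contain a given plaquette. Fix $T_0\le1$ such that $\sum_{n\ge4}(ecq)^n\le1/2$ for $T<T_0$.

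For $T<T_0$, all contours are shorter than $L$ with probability tending to one, and we work on this event. Each cross-section then has an *exterior sign* $\varepsilon_x$, defined by

$$\tau_b=\varepsilon_x\,(-1)^{\#\{\text{contours enclosing }b\}} .$$

**Averages of $\tau$.** Let $B$ be a set of longitudinal bonds and $h'>0$. Switch on an extra field on $B$ and bound each $\langle\tau_b\rangle$ by its value in the uniform field $h+h'$. Since all moments of $\sum_B\tau$ are nonnegative, this gives

$$\big\langle e^{h'|\sum_B\tau|}\big\rangle_h\le2\exp\big(h'|B|\,\langle\tau_b\rangle_{h+h'}\big).$$

Hence for each $\delta>0$ there is $c_\delta>0$ such that, for any sequence $0\le h_L\to0$ and all large $L$,

$$\mathbb P\Big(\big|\textstyle\sum_B\tau\big|\ge(m_0+\delta)|B|\Big)\le2e^{-c_\delta|B|}.\tag{5}$$

Taking for $B$ a whole cross-section gives $\limsup\langle|X_x|\rangle_{h=0}\le m_0$. Since $|X_x|\ge\varepsilon_xX_x$, we obtain for $T<T_0$

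$$\nu_c\le\liminf_{L\to\infty}\mathbb P_{h=0}(\text{a contour encloses }b).\tag{6}$$

## III. Phase diagram and pattern formation

### A. The transition in 3D and its absence in 2D

**Theorem 1.** *Let $M$ be the spontaneous magnetization of the $(d-1)$-dimensional Ising model with coupling $A_\perp$. Then*

$$\nu_c(T)\ge\tfrac12\big[1-M^2\tanh(\beta A_\parallel)\big].\tag{7}$$

*In 2D, therefore, $J_\parallel(T,\nu)>0$ for all $T>0$ and $0<\nu<1/2$. In 3D, every $0<\nu<1/2$ has a unique temperature $0<T_2(\nu)\le2A_\perp/\ln(1+\sqrt2)$ such that $J_\parallel=0$ for $T<T_2$ and $J_\parallel>0$ for $T>T_2$.*

In particular, the chemical potential is not analytic at $T_2$.

**1. Comparison with the Ising model.** An infinitely strong potential $-\cos2\chi_r$ raises $\langle\tau_b\rangle$ and forces $\Delta_r=\pm1$. Summing out $\tau$ then leaves an Ising model with the dimensionless longitudinal coupling

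$$\tfrac12\ln\frac{\cosh(h+\beta A_\parallel)}{\cosh(h-\beta A_\parallel)},$$

which vanishes as $h\downarrow0$. In this model $\langle\tau_b\rangle=\langle\tanh(h+\beta A_\parallel\Delta_r\Delta_{r'})\rangle$, an increasing affine function of $\langle\Delta_r\Delta_{r'}\rangle$.

Bound this correlation by its value in a fixed box with plus boundary conditions. Let $h\downarrow0$, and then enlarge the box. The planes decouple and the bound becomes $M^2$, which proves (7). For $d=2$ we have $M=0$. For $d=3$, $M$ vanishes above Onsager's temperature $2A_\perp/\ln(1+\sqrt2)$.

**2. Strict monotonicity.** By Ginibre's inequalities $m_0$ is nondecreasing in $\beta$. Now change the dimensionless coupling of one longitudinal bond $b$ to $K$, keeping the others fixed. Along a subsequence $L\to\infty$, $h\downarrow0$, the mean $\langle\tau_b\rangle$ tends to

$$\phi(K)=\int\sinh(Kv)\,d\mu(v)\Big/\int\cosh(Kv)\,d\mu(v).$$

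Here $\mu$ is the limiting law of $\operatorname{Re}\Delta_r^*\Delta_{r'}$ with $b$ removed.

The function $\phi$ is analytic and nondecreasing for $K\ge0$, with $\phi(0)=0$ and $\phi(\beta A_\parallel)=m_0(\beta)$. If $m_0(\beta)>0$, it is strictly increasing. For $\beta'>\beta$ we then have $m_0(\beta')\ge\phi(\beta'A_\parallel)>m_0(\beta)$.

**3. Existence.** In 3D, (4) and (6) give $\nu_c\to0$ as $T\to0$. By step 2, $T_2=\sup\{T:\nu_c(T)<\nu\}$ has the stated properties. ∎

### B. The wall-formation temperature

Call a configuration on $\mathbb Z^3$ *localized* if $\Delta=1$ and $\tau=1$ outside a finite set. Let $E_*$ be the infimum of $E$ over localized configurations with at least one soliton. Then $e_0\le E_*\le\min(2A_\parallel,8A_\perp)$. The two upper bounds come from a bare soliton and from a *bisoliton*, which is a single reversed $s_r$.

**Theorem 2.** *In 3D, for every anisotropy,*

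$$\lim_{T\to0}T\ln(1/\nu_c)=\lim_{\nu\to0}T_2\ln(1/\nu)=E_* .$$

**1. Lower bound on $\nu_c$.** Take a localized configuration $\omega^*$ with $\tau_b=-1$ and energy below $E_*+\delta$. Multiplying a configuration pointwise by $\omega^*$ preserves the a priori measure and reverses $\tau_b$.

Let $G$ be the event that $u$ is close to 1 on the finitely many bonds changed by $\omega^*$. We choose the tolerance so that on $G$ the multiplication costs at most $E_*+2\delta$. By (3), $\mathbb P(G)\to1$ as $T\to0$. If $\omega^*$ has $n$ solitons, then

$$\mathbb P(\tau_b=-1)\ge\max\big\{\mathbb P(G,\tau_b=-1),\ e^{-\beta(E_*+2\delta)-2hn}\,\mathbb P(G,\tau_b=1)\big\}.$$

Hence $\nu_c\ge\frac13e^{-\beta(E_*+2\delta)}$ at low $T$.

**2. Upper bound on $\nu_c$.** By (4), contours longer than a suitable fixed $\ell$ contribute $O(e^{-\beta(E_*+1)})$ to (6). Only finitely many contours remain. Appendix B shows that each of them forces $E_B\ge E_*-\delta$ on some fixed finite set $B$. By (3), each has probability $O(e^{-t\beta(E_*-\delta)})$.

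Letting $t\uparrow1$ and $\delta\downarrow0$ gives the first limit. The second follows because $\nu_c$ is monotone. ∎

### C. Role of the anisotropy

Let $w=2-\cos k_y-\cos k_z$ and $D=\lambda(1-\cos k_x)+w$. With a bar denoting the average over the Brillouin zone, define

$$Q_0=\overline{\lambda(1-\cos k_x)/D},\qquad Q_1=\overline{w^2/2D},$$
$$Q_2=\overline{\sin^2k_y/D},\qquad Q_3=\overline{(\cos k_y-\cos k_z)^2/2D}.$$

**Theorem 3.** *In 3D, for $\lambda<3/2$ and for $\lambda>12$,*

$$\nu_c(T)=Ce^{-E_*/T}[1+o(1)],\qquad T_2(\nu)=\frac{E_*}{\ln(C/\nu)+o(1)},\tag{8}$$

*as $T\to0$ and $\nu\to0$ respectively, with the following constants.*

| Range | Dominant defect | $E_*$ | $C$ |
|---|---|---|---|
| $\lambda<3/2$ | bare soliton | $2A_\parallel$ | $(1-2Q_0)^{-1/2}$ |
| $\lambda>12$ | bisoliton | $8A_\perp$ | $2\,[(1-2Q_1)(1-2Q_2)^2(1-2Q_3)]^{-1/2}$ |

*For $\lambda=1$, cubic symmetry gives $Q_0=1/3$ and $C=\sqrt3$.*

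The energy is quadratic in the distances $|1-u_b|$. This lets us bound it from below without any small-angle approximation.

**1. Energy inequalities for $\lambda<3/2$.** Put $\zeta=4/(1+2\lambda)>1$. Take a plaquette containing a longitudinal bond $b$, and let $E'$ be the energy of its other three bonds. The triangle and Cauchy–Schwarz inequalities give $\frac12A_\parallel|1\pm u_b|^2\le(1+2\lambda)E'$, with the plus sign in the frustrated case. Thus

$$E'\ge\tfrac\zeta4(2A_\parallel-e_b)\quad\text{(frustrated)},\qquad E'\ge\tfrac\zeta4e_b\quad\text{(unfrustrated)}.\tag{9}$$

For a contour $\gamma$, choose bonds $b_1,\dots,b_4$ of its interior which are extreme in the directions $\pm y,\pm z$. Take the plaquette of $\gamma$ on the outer side of each. The remaining bonds of these plaquettes are all distinct, and distinct from the $b_i$.

Let $\bar e\le2A_\parallel$ be the mean of the four $e_{b_i}$. By (9), the energy of the four plaquettes is at least

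$$\bar e+\zeta(2A_\parallel-\bar e)\ge2A_\parallel .$$

Hence $E_*=2A_\parallel$.

If $|\gamma|>4$, the $b_i$ do not all coincide, and each occurs at most three times. The first term can then be replaced by $4\bar e/3$. The energy is at least $2A_\parallel\min(\zeta,4/3)>E_*$.

**2. Energy inequalities for $\lambda>12$.** Two neighbouring chains form a *ladder*. Assign to it the energy of its rungs and a quarter of the energy of its legs. Different ladders then never count the same energy twice.

Let $v_x$ be the value of $u$ on the rung $x$. Let $\sigma_x=-1$ if the plaquette between the rungs $x$ and $x+1$ is frustrated, and $\sigma_x=1$ otherwise. If $u,u'$ belong to the legs of that plaquette, then $|v_{x+1}-\sigma_xv_x|=|u-u'|$. Any segment of the ladder therefore has an energy $\mathcal E$ satisfying

$$\frac{\mathcal E}{A_\perp}\ge\frac12\sum|1-v_x|^2+\frac g2\sum|v_{x+1}-\sigma_xv_x|^2,\qquad g=\frac\lambda8>\frac32 .$$

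We use $|1-v|^2+g|v-v'|^2\ge\frac g{1+g}|1-v'|^2$ in the first and third of the following cases.

(a) If $\sigma_{-1}=\sigma_0=-1$, the rungs $-1,0,1$ give

$$\mathcal E/A_\perp\ge2+\Big(\frac g{1+g}-\frac12\Big)|1+v_0|^2\ge2 .$$

(b) If $\sigma_0=-1$ and $\sigma_{\pm1}=1$, let $d_1,d_2,d_3$ be the successive distances between $v_{-1},v_0,-v_1,-v_2$. Then $\operatorname{Re}(v_{-1}+v_0+v_1+v_2)\le d_1+2d_2+d_3$, so

$$\mathcal E/A_\perp\ge4-(d_1+2d_2+d_3)+\tfrac g2\textstyle\sum d_i^2\ge4-3/g>2 .$$

(c) If $\sigma_{-1}=\sigma_0=1$, the rung 0 carries at most the fraction $(1+g)/(1+3g)<1/2$ of the energy of the three-rung segment.

By (a) and (b), a ladder with a frustrated plaquette has energy at least $2A_\perp$. A contour meets at least four ladders, so $E_*=8A_\perp$. A contour with $|\gamma|>4$ costs at least $12A_\perp$.

Let $\gamma$ be the contour of length 4 around $b$, and look at the same four ladders in the two neighbouring cross-sections. Suppose that in one of these some, but not all, of the four plaquettes are frustrated. Since all degrees are even, an adjacent fifth ladder is frustrated, and the energy is at least $10A_\perp$. If none is frustrated in either cross-section, (b) gives at least $4(4-3/g)A_\perp>E_*$. In the only remaining case, all eight plaquettes with a longitudinal side at one endpoint of $b$ are frustrated.

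**3. Upper bound on $\nu_c$.** For $\lambda<3/2$, consider the move which reverses $\tau_b$, and put $F=\{b\}$. For $\lambda>12$, consider the two moves which reverse $s_r$ at an endpoint of $b$, and let $F$ be the four transverse bonds at $r$.

Each move reverses $\tau_b$ and changes the sign of $u$ exactly on $F$. It therefore changes the energy by $E_*-2E_F$. Let $S_F$ be the event that all four, or all eight, plaquettes whose frustration it changes are frustrated. Let $U_F$ be the event that none of them is.

By steps 1 and 2, an enclosing contour of length at most $\ell$ implies either some $S_F$ or an energy at least $E_*+\delta$ on a fixed finite set, where $\delta>0$. By (3), the second possibility has probability $o(e^{-\beta E_*})$. The move maps $U_F$ onto $S_F$, so at $h=0$

$$\mathbb P(S_F)=e^{-\beta E_*}\big\langle\mathbf 1_{U_F}e^{2\beta E_F}\big\rangle .\tag{10}$$

On $U_F$, the second inequality in (9), or case (c), gives $E_F\le\kappa E_B$. Here $\kappa<1/2$ and $B$ is a fixed finite set. By (3), the integrand in (10) is uniformly integrable as $T\to0$.

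Appendix C shows that $2\beta E_F$ converges in law to $|Z|^2$, where $Z$ is a Gaussian vector with covariance $Q_F$. Since $\mathbb P(U_F)\to1$, the average in (10) tends to the finite value $\det(1-2Q_F)^{-1/2}$.

For one bond, $Q_F=Q_0$. For the four transverse bonds, $Q_F$ has the eigenvalues $Q_1,Q_2,Q_2,Q_3$. Summing over the moves and using (6) gives $\limsup e^{\beta E_*}\nu_c\le C$.

**4. Lower bound on $\nu_c$.** For each $\beta$, choose $0<h\le1/\beta$ and a large $L$ such that $\mathbb P(\tau_b=-1)\le(1+1/\beta)\nu_c$. Let $G$ be the event that $\operatorname{Re}u>1/2$ on all the sets $F$.

The moves map $G\cap\{\tau_b=1\}$ to events with $\tau_b=-1$ which are disjoint from each other and from $G$. On $G$ we have $\sum_Fe^{-\beta(E_*-2E_F)}\le1$ at low $T$. Adding $\mathbb P(G,\tau_b=-1)$ to the probabilities of the images gives

$$\mathbb P(\tau_b=-1)\ge e^{-4h}e^{-\beta E_*}\sum_F\big\langle\mathbf 1_Ge^{2\beta E_F}\big\rangle .$$

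Appendix C and Fatou's lemma yield $\liminf e^{\beta E_*}\nu_c\ge C$. Inverting the monotone function $\nu_c$ completes (8). ∎

### D. Pattern formation

Call a cross-section with $\varepsilon_x=-1$ a *wall*.

**Theorem 4.** *In 3D, let $T<T_0$ lie outside a certain at most countable set, and let $\nu_c(T)<\nu<1/2$. Choose $J_\parallel$ on the torus so that the mean concentration is $\nu$, and put*

$$\rho=\frac{\nu-\nu_c}{1-2\nu_c}.$$

*As $L\to\infty$ the following hold.*

1. *The soliton density of a given cross-section tends in probability to $1-\nu_c$ if it is a wall, and to $\nu_c$ otherwise.*
2. *The members of any fixed finite family of cross-sections become walls independently, each with probability $\rho$.*
3. *$L^2J_\parallel\to T\operatorname{artanh}(1-2\rho)/(1-2\nu_c)$.*
4. *For $r,r'$ in the planes $x,x'$, $\limsup|\langle\Delta_r^*\Delta_{r'}\rangle|\le(1-2\rho)^{|x-x'|}$.*

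The excluded temperatures are those at which the convex function $\psi(\cdot,0)$ is not differentiable. For small $\nu$ we have $T_2<T_0$, so the theorem covers almost every temperature in the wall phase.

**1. Density within a cross-section.** Let $0\le h_L\to0$. Take a row $B$ of $\ell$ adjacent bonds in the cross-section $x$, and put $Y_B=\ell^{-1}\varepsilon_x\sum_B\tau_b$. Appendix D and monotonicity in $h$ give $\liminf_L\langle Y_B^2\rangle\ge m_0^2$. By (5), $Y_B\le m_0+\delta$ except with probability $2e^{-c_\delta\ell}$.

If $Y_B<0$, more than half of $B$ is enclosed by contours. A contour $\gamma$ encloses at most $|\gamma|/2$ bonds of a row, so these contours have total length greater than $\ell$. By (4) and the choice of $T_0$,

$$\mathbb P(Y_B<0)\le e^{-\ell}\prod_{\gamma}\big[1+(eq)^{|\gamma|}\big]\le e^{-\ell/2},$$

where the product runs over the contours enclosing some bond of $B$.

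The three bounds together imply $\langle|Y_B-m_0|\rangle\to0$ as $L\to\infty$ and then $\ell\to\infty$. The quantity $W_x=\varepsilon_xX_x$ is the average of the translates of $Y_B$. Hence $W_x\to m_0$ in probability, which is statement 1.

**2. Signs of the cross-sections.** Suppose $L^2h_L\to\xi\in(0,\infty)$, and condition on the orbit of the configuration under plane flips. The energy and all $W_x$ are constant on an orbit. The signs $\varepsilon_x$ run over all sequences with a prescribed product, with the weight $\exp(L^2h_L\sum_x\varepsilon_xW_x)$.

The signs are thus independent, with means $t_x=\tanh(L^2h_LW_x)$, apart from the conditioning on their product $\pm1$. For a fixed set $I$ of cross-sections, the conditional mean of $\prod_I\varepsilon_x$ is

$$\frac{\prod_{x\in I}t_x\pm\prod_{x\notin I}t_x}{1\pm\prod_xt_x}=\prod_{x\in I}t_x+o(1),$$

because $|t_x|$ is bounded away from 1. By step 1, the signs become independent with mean $\tanh(\xi m_0)$. It also follows that $\langle\tau_b\rangle\to m_0\tanh(\xi m_0)$.

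Since $\langle\tau_b\rangle$ is monotone in $h$, the tuned value of $L^2h_L$ converges to the root of $m_0\tanh(\xi m_0)=1-2\nu$. There $\tanh(\xi m_0)=1-2\rho$, which gives statements 2 and 3.

Finally, $\Delta_r^*\Delta_{r'}\prod_{x\le j<x'}\varepsilon_j$ is constant on each orbit and has modulus one. Averaging over the signs gives statement 4. ∎

### E. The ordered phase above $T_2$

To separate $T_2$ from the ordering transition we use Theorem 1.3 of Dario and Garban [10], with the remark following it. It concerns the XY model on supercritical Bernoulli bond percolation at sufficiently low temperature. The disorder-averaged correlation is at least $c/|r|$ in 2D, and at least $c>0$ in 3D.

Write $e^{h\tau}=e^{-h}+2\sinh h\,\mathbf 1_{\tau=1}$, and call a bond *pinned* when the second term is chosen. An unpinned bond has $\mathbb P(\tau_b=1)\ge1/2$ by Ginibre's inequalities. Whatever the other pins are, a bond is therefore pinned with probability at least

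$$\frac{\sinh h}{\sinh h+e^{-h}}=\tanh h .$$

Deleting the unpinned longitudinal bonds and lowering all couplings to $\min(A_\parallel,A_\perp)$ can only decrease $\langle\Delta_0^*\Delta_r\rangle$. For $h\ge1$, the pins and the transverse bonds dominate percolation with parameter $\tanh1>1/2$, which is supercritical.

By (2), $h\ge1$ whenever $\nu\le(1+e^{2+2\beta A_\parallel})^{-1}$. Hence there is $T_1^0>0$, independent of $\nu$, such that for small $\nu$ the order parameter has long-range order in 3D, and at least algebraic order in 2D, throughout

$$\frac{2A_\parallel}{\ln(1/\nu-1)-2}\le T\le T_1^0 .$$

In 3D, therefore, $T_1$ stays bounded away from zero while $T_2\to0$. The order gained at $T_1$ is lost again along the chains in the wall phase.

## IV. Discussion

Theorems 2 and 3 confirm the logarithm in (1), but not its energy scale. The ratio $E_*/A$ equals $2\lambda^{2/3}$ for $\lambda<3/2$ and $8\lambda^{-1/3}$ for $\lambda>12$. It vanishes in both limits, so no constant $\tilde E_c$ can make (1) correct. The dominant defects are one lattice spacing in size, and a continuum rescaling does not apply to them. As $\lambda\to\infty$ we have $C\to2$, and (8) reduces to the Ising law of [1,2].

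Solitons dressed by phase tails control $T_2$ only in a bounded window of anisotropy. This window is not empty. A small phase field $\chi=tf$ around a bare soliton on $b$ changes its energy by

$$\tfrac12t^2\Big[\sum_{b'}A_{b'}(\nabla_{b'}f)^2-2A_\parallel(\nabla_bf)^2\Big]+O(t^4).$$

The bracket can be made negative exactly when $Q_0>1/2$. This is the canting threshold of an antiferromagnetic impurity bond [11]. Integration over $k_x$ and Jensen's inequality give

$$Q_0=1-\overline{\sqrt{w/(w+2\lambda)}}>1-(1+\lambda)^{-1/2}.$$

Thus $E_*<2A_\parallel\le8A_\perp$ for $3\le\lambda\le4$. A defect with real $\Delta$ breaks either a longitudinal bond or at least four transverse ones, so it cannot reach this energy. The window therefore contains $[3,4]$ and lies within $[3/2,12]$.

For the parameters simulated in [3], $\lambda=1$ and $\nu=0.06$, the leading form of (8) gives $T_2\approx0.59A$. The reported aggregation sets in near $0.25A$. Slow nucleation or the small cross-section may explain the difference. We have not bounded the $o(1)$ term at this concentration, so this comparison is only indicative.

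Several questions remain open. We have no closed form for $E_*$ when $3/2\le\lambda\le12$, and these endpoints are not claimed to be optimal. Theorem 4 fixes the mean number of solitons rather than their exact number. In 2D we exclude condensation, but not transitions of other kinds.

## V. Conclusions

In the 3D XY-Ising model, solitons in excess of a critical concentration $\nu_c(T)$ condense, and the onset is a phase transition at a unique temperature $T_2(\nu)$. In 2D this does not happen at any positive temperature. At low density $T_2$ is set by the energy of the cheapest localized defect. Outside an intermediate range of anisotropy that defect is a bare soliton or a bisoliton, and both its energy and its entropy are known exactly. Although the phase mode couples the planes, it produces no interaction between complete walls. At low temperature they are placed independently, with density $(\nu-\nu_c)/(1-2\nu_c)$.

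## Appendix A: The energy bound

The interaction couples only nearest neighbours. The measure is therefore reflection positive with respect to lattice planes through sites, for every $h$.

Give each of the $N=L^3$ unit cubes one quarter of the energy of its twelve bonds. The chessboard estimate [7] bounds the mean of a product of functions of distinct cubes. Each factor is replaced by the $N$th root of the mean of its reflections repeated over the whole torus.

Let $n\le4|B|$ be the number of cubes containing a bond of $B$. Their total energy is at least $E_B$, so

$$\langle e^{t\beta E_B}\rangle\le\langle e^{t\beta E}\rangle^{n/N}=\big[Z((1-t)\beta,h)/Z(\beta,h)\big]^{n/N}.$$

Restricting to $\tau=1$ and $|\chi_r|\le\beta^{-1/2}$ gives $Z(\beta,h)\ge(c_1\beta^{-1/2})^N$. Keeping only the bonds of a spanning tree and integrating from its leaves gives $Z(\beta',h)\le(2e)^N(c_2\beta'^{-1/2})^{N-1}$.

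The $N$th root of the ratio is thus at most $c_3(1-t)^{-1/2}\beta^{1/2N}$. For $N\ge\ln\beta$ this proves (3).

## Appendix B: Localization of finite-energy defects

Fix a contour $\gamma$. Let $E_R$ be the least energy in a cube of radius $R$ when the plaquettes of $\gamma$ are frustrated. The sequence $E_R$ is nondecreasing and bounded. By compactness, some configuration on $\mathbb Z^3$ frustrates $\gamma$ and has energy $E\le\lim E_R$. It suffices to show that $E\ge E_*$.

**1.** The configuration has finitely many frustrated plaquettes. In each cross-section $\tau$ is therefore constant outside a finite set, and in all but finitely many it is constant everywhere. Plane flips make all these constants $+1$. A finite, nonzero number of solitons remains.

**2.** Outside a large cube, neighbouring phases differ by less than $\pi/2$. This region is simply connected, so $\chi$ lifts to a real function there, with $\sum(\nabla\chi)^2<\infty$.

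**3.** In the shell $R\le|r|_\infty\le2R$, interpolate linearly from $\chi$ to its mean over the shell, and use that constant outside. By the Poincaré inequality, the new energy of the shell is at most $c\sum_{\rm shell}(\nabla\chi)^2$, which tends to zero as $R\to\infty$. After a global rotation the configuration is localized. Hence $E\ge E_*$.

## Appendix C: The spin-wave limit

For the pure XY model, limits of this kind are given in [12]. The following argument includes the soliton variables.

Let $\beta\to\infty$ under the conditions of (3). For bond fields define $(a,a')=\sum A_ba_ba'_b$. Put $\eta_b=\sqrt\beta\operatorname{Im}u_b$ and $\eta(a)=(a,\eta)$. By (3), all moments of $\eta_b$ are bounded, $u_b\to1$, and $2\beta e_b-A_b\eta_b^2\to0$ in probability.

**1. Circulations.** The four angles $\arg u_b$ around a plaquette are $O(\beta^{-1/2})$, and their oriented sum is a multiple of $\pi$. The sum therefore vanishes with probability tending to one. Hence $\eta(c_p)\to0$, where $c_p=\pm1/A_b$ on the oriented boundary of the plaquette $p$.

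**2. Gradients.** Let $f$ have finite support. Integration by parts along $\sum_rf_r\,\partial/\partial\chi_r$ gives

$$\big\langle\eta(\nabla f)e^{is\eta(\nabla f)}\big\rangle=is\Big\langle e^{is\eta(\nabla f)}\sum_bA_b(\nabla_bf)^2\operatorname{Re}u_b\Big\rangle .$$

Every limiting characteristic function thus satisfies $\Phi'(s)=-s\|\nabla f\|^2\Phi(s)$. So $\eta(\nabla f)$ becomes Gaussian with variance $\|\nabla f\|^2$.

**3. Remainders.** After summation over $\tau$, all bond weights have nonnegative Fourier coefficients. For a longitudinal bond they are proportional to $[e^h+(-1)^ne^{-h}]I_n(\beta A_\parallel)$. The twist $u_b\to u_be^{isa_b}$ only multiplies the terms of the Fourier expansion of $Z$ by phases, so it cannot increase $Z$. The second derivative at $s=0$ gives $\langle\eta(a)^2\rangle\le\|a\|^2$.

**4. Conclusion.** By Fourier transformation, the closed spans of the $\nabla f$ and of the $c_p$ are orthogonal complements. Let $\Pi$ be the projection on the first. Any finitely supported $a$ is a sum of a gradient, finitely many multiples of the $c_p$, and an arbitrarily small remainder. By steps 1–3, $\eta(a)$ becomes Gaussian with variance $\|\Pi a\|^2$.

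The vector $(\sqrt{A_b}\,\eta_b)_{b\in F}$ therefore converges to a centred Gaussian vector $Z$ with covariance

$$(Q_F)_{bb'}=\sqrt{A_bA_{b'}}\;\overline{d_bd_{b'}^*/(2A_\perp D)},\qquad d_{(r,r')}=e^{ik\cdot r'}-e^{ik\cdot r}.$$

It follows that $2\beta E_F\to|Z|^2$ in law. For the four bonds directed from a site along $y,z,-y,-z$, the eigenvectors are $(1,1,1,1)$, $(1,0,-1,0)$, $(0,1,0,-1)$ and $(1,-1,1,-1)$. Their eigenvalues are $Q_1,Q_2,Q_2,Q_3$.

## Appendix D: Soliton correlations at zero chemical potential

Suppose $\psi(\cdot,0)$ is differentiable at $\beta$. We show that $\liminf_L\langle\tau_b\tau_{b'}\rangle_{h=0}\ge m_0^2$ for fixed $b,b'$ in one cross-section. The method is that of [8].

Along any subsequence of tori, extract a limit $\langle\cdot\rangle_0$ at $h=0$. Extract also a limit $\langle\cdot\rangle_+$ in which $L\to\infty$ and then $h\downarrow0$. By Ginibre's inequalities, the second dominates the first on real parts of monomials, and $\langle\tau_b\tau_{b'}\rangle_+\ge m_0^2$.

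**1.** By the joint convexity of $\psi$, both states have the energy density $-\partial_\beta\psi(\beta,0)$. Domination then forces $\langle\operatorname{Re}u_b\rangle_+=\langle\operatorname{Re}u_b\rangle_0$ for every bond. This value is positive, since it is at least that of an isolated bond.

**2.** Take independent samples $\omega,\omega'$ from the two states. For any monomial $\alpha$ and any real $t$,

$$\Big\langle\big[\operatorname{Re}\alpha(\omega)-\operatorname{Re}\alpha(\omega')\big]\,e^{t\operatorname{Re}u_b(\omega)\operatorname{Re}u_b(\omega')}\Big\rangle\ge0 .\tag{11}$$

To check this inequality of [8] on a finite torus, represent each $\tau$ by a rotor in an infinitely strong $-\cos2\varphi$ potential. Write the angles of the two samples as $\varphi=a-a'$ and $\varphi'=a+a'$.

Each pair of couplings $J\ge J'\ge0$ contributes

$$(J+J')\cos(m\cdot a)\cos(m\cdot a')+(J-J')\sin(m\cdot a)\sin(m\cdot a')$$

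to the exponent, with $m$ an integer vector. The bracket in (11) has the form $2\sin(m\cdot a)\sin(m\cdot a')$. The exponential in (11) is a function of $a$ times the same function of $a'$. Expanding the weight gives a sum of squares, and the inequality passes to the limit.

**3.** If $\operatorname{Re}\alpha$ has the same mean in both states, the left side of (11) vanishes at $t=0$. Its derivative must vanish there too. By step 1, this says that $\operatorname{Re}\alpha\,\operatorname{Re}u_b$ has the same mean in both states.

Now $2\operatorname{Re}\alpha\operatorname{Re}u_b=\operatorname{Re}(\alpha u_b)+\operatorname{Re}(\alpha u_b^*)$, and each term is dominated. Each term therefore has equal means. By induction, this holds for every product of the $u_b$ and $u_b^*$.

The observable $\tau_b\tau_{b'}$ is such a product, taken around a loop through $b$ and $b'$ which closes within the two adjacent planes. Hence $\langle\tau_b\tau_{b'}\rangle_0=\langle\tau_b\tau_{b'}\rangle_+\ge m_0^2$.
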